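# Level sets of planar loop soups: the critical intensity for the occupation field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be the occupation field of the random walk loop soup of intensity $\alpha$ on $\mathbf Z^2$. We prove that, for every $\alpha>1/2$ and every $\lambda>0$, the clusters of $\{X\le\lambda\}$ have exponential tails and $\{X>\lambda\}$ percolates in the half-plane. Large clusters of $\{X\le\lambda\}$ were known to be absent for $\alpha\ge1$, and to be present for $\alpha<1/2$ and large $\lambda$. The threshold is therefore exactly $1/2$. The proof treats a level set as a local set of two overlapping Gaussian free fields, and tests its boundary against auxiliary loops generated by shifts of one of them.

## 1. Introduction

### 1.1 Overview

The random walk loop soup of intensity $\alpha$ in $V\subset\mathbf Z^2$ is a Poisson process of loops contained in $V$ [LTF07, LJ11]. We use Le Jan's continuous-time version, with jump rate one along each edge and with trivial loops included. Its *occupation field* $X(z)$ is the total time that the loops spend at $z$. When $2\alpha$ is an integer, $X$ has the law of $|\phi|^2/2$ for a Gaussian free field (GFF) $\phi$ with $2\alpha$ components.

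In a box of side $N$, typical values of $X$ have order $\log N$, so the low set $\{X\le\lambda\}$ has vanishing density. It may nevertheless have macroscopic clusters. Gao, Nolin and Qian [GNQ24] proved that it does when $\alpha<1/2$ and $\lambda$ is a large constant. At $\alpha=1/2$ they obtained crossings at a level of order $\log\log N$.

In the other direction, Aru, Garban and Sepúlveda [AGS22] proved that the sets $\{|\phi|\le R\}$ have no macroscopic clusters when $\phi$ has at least two components. By monotonicity this covers $\alpha\ge1$. Their proof is a Mermin–Wagner argument for the angle $\phi/|\phi|$, and no such angle exists for $1/2<\alpha<1$. To our knowledge this range has remained open. We settle it here.

Our use of auxiliary loops at many scales is in the spirit of the scheme that Miller and Wu [MW17] used for intersections of SLE paths. They couple a curve with a GFF and probe it by auxiliary flow lines of the same field shifted by a constant. Absolute continuity reduces the boundary data to a constant, the gap between the constants governs whether the curves meet, and new auxiliary curves at each scale supply independence.

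Our setting corresponds to $\kappa=4$, where angles become heights and the curves are boundaries of sign clusters. We use the auxiliary loops to rule out exceptional points rather than to construct them, so the exponents of [MW17] are not needed.

### 1.2 Main results

**Theorem 1.1.** *Fix $\alpha>1/2$ and $\lambda>0$. There exist $C,c>0$ with the following property. Let $X$ be the occupation field of the soup of intensity $\alpha$ in a finite set $V$ that contains every vertex within $\ell^\infty$ distance $n$ of $z$. Then*
$$\mathbf P[\,z\text{ is joined to distance }n\text{ by a path in }\{X\le\lambda\}\,]\le Ce^{-cn}.$$
*The path is allowed to make diagonal steps.*

By [GNQ24], this fails for every $\alpha<1/2$ once $\lambda$ is large. We make no claim at $\alpha=1/2$. Our argument uses compactness and gives no explicit dependence of $c$ on $\lambda$. For $\alpha\ge1$, quantitative bounds and a version with longer jumps are in [AGS22].

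**Theorem 1.2.** *Fix $\alpha>1/2$ and $\lambda>0$. For the soup in $\mathbf Z\times\mathbf N$, the set $\{X>\lambda\}$ almost surely has an infinite nearest-neighbor cluster. The same holds on $\mathbf Z^2$ if the walk is killed at a sufficiently small positive rate.*

Lupu [Lup16a, Lup16b] showed that the loops themselves percolate in the half-plane exactly when $\alpha>1/2$. Thus, as soon as the loops percolate, so do the points of arbitrarily large occupation time.

Both theorems follow from a crossing estimate on the metric graph $G_m$, the union of the closed edges of $2^{-m}\mathbf Z^2$. Put
$$Q=(-4,4)\times(2,3),\qquad Q_m=Q\cap G_m,\qquad Q^\pm=\overline Q\cap\{\pm\operatorname{Re}z\ge3\}.$$
A *crossing* is a path in $Q_m$ from $Q^-$ to $Q^+$.

**Theorem 1.3.** *Fix $\alpha>1/2$ and $\lambda>0$, and let $X$ be the occupation field of the metric graph soup of intensity $\alpha$ in $Q_m$. The probability that $\{X\ge\lambda\}$ contains a crossing tends to $1$ as $m\to\infty$.*

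The main input says that an arbitrarily sparse soup is enough to connect the high points of a scalar field.

**Theorem 1.4.** *Fix $\beta,R>0$. Let $\phi$ be a zero-boundary GFF on $Q_m$ and let $Z$ be an independent soup of intensity $\beta$ in $Q_m$. Let $Z^\epsilon$ be the union of the loops of $Z$ of diameter at least $\epsilon$. Then*
$$\lim_{\epsilon\to0}\liminf_{m\to\infty}\mathbf P\big[\{|\phi|\ge R\}\cup Z^\epsilon\text{ contains a crossing}\big]=1.$$

If the crossing in Theorem 1.4 fails, exploring from $Q^-$ leaves a domain in which $\phi$ has bounded boundary values. By Fatou's theorem, these values are close to a constant $b$ near a typical boundary point. The sign clusters of $\phi-b$ therefore tend to stay away from the boundary there, and so do the loops of $Z$. But those sign clusters contain a soup of intensity $1/2$, which together with $Z$ is supercritical. It surrounds every point at most scales, and this is a contradiction.

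For Theorem 1.3 we repeat the argument with two fields built from overlapping parts of one soup. The surrounding circuits then come from Theorem 1.4.

### Outline

Section 2 collects the facts that we use about soups, the GFF and conformal maps. Section 3 proves a general crossing criterion. We apply it in Section 4 to prove Theorem 1.4, and in Section 5 to prove Theorem 1.3. Section 6 deduces Theorems 1.1 and 1.2.

## 2. Preliminaries

We review metric graph soups in Section 2.1 and their coupling with the GFF in Section 2.2. Section 2.3 contains an estimate for hyperbolic geodesics.

### 2.1 Loop soups

Each edge of $G_m$ has resistance one. A *dyadic polygon* is a Jordan domain $W$ whose boundary lies in $G_m$ for large $m$. We write $W_m=W\cap G_m$.

The soup $\mathcal L$ on $W_m$ is constructed in [Lup16a]. Its occupation field $X^{\mathcal L}$ is the sum of the local times of its loops. This field is continuous, vanishes on $\partial W$, and agrees at the vertices with the field of Section 1. We identify loops with their ranges. A *cluster* is the union of a maximal family of loops joined by finite chains of intersecting loops.

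Intensities add under independent unions, and the loops contained in disjoint sets are independent. We also use the usual stopping set property of Poisson processes:

**(P)** Let a compact set $A$ be a function of a soup and of independent data. Suppose that, for each open $V$, the event $\{A\subset V\}$ and the value of $A$ on it do not depend on the loops avoiding $V$. Then, given $A$, the loops avoiding $A$ form a soup in the complement of $A$, independent of the other loops and of the data. The same holds for loops carrying independent marks.

Given sets $S_1,S_2$, a *$K$-path for $(S_1,S_2)$* is a concatenation of at most $K$ paths, each contained in $S_1$ or contained in $S_2$. Let
$$U=\{2<\|z\|_\infty<4\},\qquad U(y,k)=y+2^{-k}U.$$
For fixed $y$, these annuli are disjoint. A *$K$-circuit* in $U(y,k)$ is a closed $K$-path in $U(y,k)$ that winds once around the hole.

The rectangle $Q$ and its three rotations about the origin lie in $U$. Crossings of adjacent rectangles must meet. Hence four crossings that are $K$-paths produce a $4K$-circuit in $U$.

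The next lemma follows the argument of [Lup16b].

**Lemma 2.1.** *Consider a soup of intensity $\alpha>1/2$ in $Q_m$. Let $F_{K,m}$ be the event that some crossing is a concatenation of at most $K$ paths, each contained in a loop of diameter at least $1/K$. Then $\lim_K\liminf_m\mathbf P[F_{K,m}]=1$.*

*Proof.* The Brownian loop soup in $Q$ with central charge $2\alpha>1$ has a single cluster [SW12]. So a finite chain of its loops joins the interiors of $Q^-$ and $Q^+$.

Each intersection in the chain almost surely survives small uniform perturbations. Indeed, by scaling and Blumenthal's law, just after a Brownian path hits an independent loop it draws arbitrarily small circuits around the hitting point, each closed by a stable self-crossing. The other loop must cross these circuits.

The coupling of [LTF07] approximates the macroscopic Brownian loops uniformly by random walk loops, with probability tending to one. The approximating loops form the required chain. ∎

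The same convergence shows that, for fixed $\epsilon$, the number of loops in $Q_m$ of diameter at least $\epsilon$ is tight in $m$.

### 2.2 Loop soups and the GFF

The GFF on $W_m$ is the continuous Gaussian field associated with the energy $\mathcal E(f)=\sum_e\int_0^1(f_e')^2$. Its *sign clusters* are the components of the set where it is nonzero.

**Theorem 2.2** ([Lup16a], [ALS20, Section 2]). *Fix $s\in\mathbf R$. Let $\mathcal L$ be a soup of intensity $1/2$ in $W_m$. Let $\Xi$ be an independent Poisson process of boundary excursions with the intensity associated with the boundary value $|s|$, empty if $s=0$.*

*The clusters of $\mathcal L\cup\Xi$ are the components of $\{X^{\mathcal L\cup\Xi}>0\}$. Let $\sigma$ be the sign of $s$ on the clusters containing an excursion, and an independent fair sign on each other cluster. Then $\sigma\sqrt{2X^{\mathcal L\cup\Xi}}$ is a GFF with boundary value $s$.*

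A random compact set $A$ is *optional* for a field $\phi$ if $\{A\subset V\}$ is determined by $\phi|_V$ for each open $V$.

**Theorem 2.3** ([Lup16a], [ALS20, Proposition 2.1]). *Let $A$ be optional for a GFF $\phi$ and have finitely many components. Off $A$ we have $\phi=u+\psi$, where $u$ is the harmonic extension of the values of $\phi$ on $A$ and on the boundary. Given $(A,\phi|_A)$, the field $\psi$ is a zero-boundary GFF in the complement of $A$.*

**Theorem 2.4** ([SW12], [Lup19], [ALS23, Theorems 1–3]). *In a bounded simply connected domain $W$, the cluster closures of the Brownian loop soup of intensity $1/2$ are compact subsets of $W$. Only finitely many have diameter above any given positive number.*

*If $W$ is a dyadic polygon, the closures of the sign clusters of the zero-boundary GFF on $W_m$ converge in law to these sets. Here the sets are listed by decreasing diameter, and each coordinate carries the Hausdorff metric.*

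The outer boundaries of the outermost clusters form $\mathrm{CLE}_4$. The fact that they avoid $\partial W$ is the non-hitting property on which our argument rests.

We will also need to know that the loops can be recovered from the field by a local sampling rule. Let $B,B'$ be closed topological discs with analytic boundaries, with $B\subset\operatorname{int}B'$ and $B'\subset W$. Let $h$ be the field of Theorem 2.2.

If all sign clusters of $h$ that meet $B$ lie in $\operatorname{int}B'$, let $\omega$ be the collection of loops of $\mathcal L$ in these clusters. Otherwise put $\omega=\dagger$.

**Lemma 2.5.** *The conditional law of $\omega$ given $h$ is a function of $h|_{B'}$. This function does not depend on $W$ or $s$.*

*Proof.* Let $\mathcal L'$ consist of the loops contained in $\operatorname{int}B'$. Let $\omega'$ consist of the loops in those clusters of $\mathcal L'$ that meet $B$. Put $\xi=X^{\omega'}$ and $F=B\cup\{\xi>0\}$, so that $F$ is the union of $B$ and these clusters. The law of $(\omega',\xi)$ does not depend on $W$ or $s$.

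We can reveal $\omega'$ by taking the loops of $\mathcal L'$ that meet $B$, then those that meet the revealed loops, and so on. Given $\omega'$, the remainder $\mathcal R=(\mathcal L\cup\Xi)\setminus\omega'$ is therefore Poisson. Its intensity is the original one with the loops in $\operatorname{int}B'$ that meet $F$ removed. This depends only on $\xi$, so $\omega'$ and $\mathcal R$ are conditionally independent given $\xi$.

The field $h$ is a function of $\xi$, $\mathcal R$ and independent signs. Hence the law of $\omega'$ given $(\xi,h)$ is its law given $\xi$.

Finally, $\{\omega\ne\dagger\}$ is determined by $h|_{B'}$. On this event $\omega=\omega'$, and $\xi$ equals $h^2/2$ on the sign clusters meeting $B$ and vanishes elsewhere. ∎

### 2.3 Estimates for conformal maps

Let $O$ be a bounded simply connected domain with $\partial O\cap Q\neq\emptyset$, and let $f:\mathbf D\to O$ be conformal. For $\zeta\in\partial\mathbf D$, the curve $\gamma_\zeta(t)=f(\zeta\tanh(t/2))$ is a unit-speed hyperbolic geodesic.

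**Lemma 2.6.** *For a set of $\zeta$ of positive measure, $\gamma_\zeta(t)$ converges to a point $x\in\partial O\cap Q$ and the following holds for all large $n$.*

*Let $y$ be a point of $2^{-2n}\mathbf Z^2$ nearest to $x$. For $n\le k\le2n$, let $t_k$ be the first time at which $\|\gamma_\zeta-y\|_\infty=2^{1-k}$. Then $t_k-t_{k-1}\le30$ for all but at most $n/10$ values of $k\in(n,2n]$. Moreover, $t_n\to\infty$ as $n\to\infty$.*

*Proof.* Since $O$ has finite area, $\int_0^1|f'(r\zeta)|^2dr<\infty$ for almost every $\zeta$. For such $\zeta$, the Cauchy–Schwarz inequality shows that the limit $x$ exists and that
$$|\gamma_\zeta(t)-x|\le C_\zeta e^{-t/2}.$$
Every neighborhood of a boundary point of a simply connected domain has positive harmonic measure. Hence $x\in Q$ for a set of $\zeta$ of positive measure.

Since $3/2>2\log2$, the displayed bound gives $t_{2n}\le3n$ for large $n$. At most $n/10$ increments can therefore exceed $30$. Finally, $\gamma_\zeta(t_n)\to x\notin O$, which forces $t_n\to\infty$. ∎

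## 3. Explorations with bounded boundary values

We set up the exploration in Section 3.1. In Section 3.2 we compare the unexplored field with a zero-boundary field, and in Section 3.3 we prove the crossing criterion.

### 3.1 Setup

For a compact set $S\subset Q_m$, let $A(S)$ be the union of $\partial Q$ and the component of $(Q^-\cap G_m)\cup S$ containing $Q^-\cap G_m$. This set is compact and connected. If $S$ contains no crossing, then
$$A(S)\cap Q\subset\{\operatorname{Re}z<3\}.\tag{3.1}$$

An *admissible sequence* is a deterministic sequence $(A_m)$ of sets of this form that satisfy (3.1) and converge in the Hausdorff metric to a set $A_\infty$. Here $m\to\infty$ along a subsequence.

Let $O$ be the component of $Q\setminus A_\infty$ containing $Q\cap\{\operatorname{Re}z>3\}$. It is simply connected because $A_\infty$ is connected. It misses $Q^-$, so $\partial O\cap Q\neq\emptyset$. Each compact subset of $O$ is disjoint from $A_m$ for large $m$.

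Fix $K\in\mathbf N$ and consider the Brownian soup of intensity $1/2$ in $\mathbf D$. By Theorem 2.4, the clusters meeting a given compact set have relatively compact union. We can therefore choose radii
$$30=r_0<r_1<\dots<r_{K+1}$$
so that the following has probability at least $0.99$: for no $0\le j\le K$ does a cluster closure meet both the closed hyperbolic ball of radius $r_j$ and the hyperbolic circle of radius $r_{j+1}$ about $0$.

For $w\in O$, let $B_j=B_j(w)$ and $B^*=B^*(w)$ be the closed hyperbolic balls of $O$ about $w$ with radii $r_j$ and $r_{K+1}+2$.

We call a set *tame at $w$* if it contains no path from $B_j$ to $\partial B_{j+1}$ for any $0\le j<K$. Tameness passes to subsets and depends only on the part of the set in $B_K$.

### 3.2 Comparison with a zero-boundary field

Write $\psi_m$ and $\psi_W$ for zero-boundary GFFs on $Q_m\setminus A_m$ and on $W_m$.

**Lemma 3.1.** *There is $\eta\in(0,1)$, depending only on $K$, with the following property. For every admissible sequence and every $w\in O$, there is a dyadic polygon $W$ with $B^*\subset W$ and $\overline W\subset O$ such that, as $m\to\infty$:*

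*(a) With probability at least $0.99-o(1)$, no sign cluster of $\psi_W$ meets both $B_j$ and $\partial B_{j+1}$ for any $0\le j\le K$.*

*(b) Let $v$ be harmonic on $Q_m\setminus A_m$ with $|v|\le2\eta$ on $B^*$. The restrictions of $v+\psi_m$ and $\psi_W$ to $B_{K+1}$ are at total variation distance at most $0.02+o(1)$, uniformly in $v$.*

*In particular, for such $v$, the set $\{v+\psi_m\ne0\}$ is tame at $w$ with probability at least $0.97-o(1)$.*

*Proof.* The Brownian soup in $W$ is a subset of the Brownian soup in $O$. So (a) holds for any such $W$, by Theorem 2.4, conformal invariance and the choice of the radii.

We turn to (b). Let $B^\circ$ be the hyperbolic ball about $w$ of radius $r_{K+1}+1$. Take a fixed smooth function $\chi$ of the hyperbolic distance to $w$, equal to $1$ on $B_{K+1}$ and supported in the interior of $B^\circ$. By conformal invariance, $I=\int|\nabla\chi|^2$ depends only on $K$. Also $\mathcal E(\chi)\to I$ as $m\to\infty$. Set
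$$\eta=\min\{1/2,\ 1/(300\sqrt I)\}.$$

Choose $W$ so that every point of $\partial W$ is within distance $\delta$ of $\partial O$. On $W_m$ write $\psi_m=\psi_W+g$, where $g$ is harmonic, centered Gaussian and independent of $\psi_W$. If $\mathcal G_m$ is the Green's function of $Q_m\setminus A_m$, then for each vertex $z\in B^*$,
$$\operatorname{Var}g(z)\le\max_{z'\in\partial W}\mathcal G_m(z',z)\le C\delta^{1/2}\qquad\text{for large }m.$$

To see the last inequality, note that $z'$ is within $2\delta$ of the connected set $A_m$, whose diameter is at least one. By the discrete Beurling estimate [LL10, Section 6.8], a walk from $z'$ travels a fixed distance without hitting $A_m$ with probability $O(\delta^{1/2})$. The Green's function of $Q_m$ is bounded at any fixed positive distance from $z$. The constant $C$ depends on $O,w,K$, but not on $\delta$ or $m$.

The mean value inequality for discrete harmonic functions now gives $\mathbf E\sup_{B^\circ}|g|\le C'\delta^{1/4}$. Fix $\delta$ so small that $\sup_{B^\circ}|g|\le\eta$ with probability at least $0.99$ for large $m$.

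On this event, $q=v+g$ is harmonic and bounded by $3\eta$ on $B^\circ$. Harmonicity gives $\sum_e\int q'(\chi^2q)'=0$, and hence
$$\mathcal E(\chi q)=\sum_e\int q^2(\chi')^2\le9\eta^2(I+o(1)).$$
By the Cameron–Martin theorem, given $g$, the total variation distance between $\psi_W+\chi q$ and $\psi_W$ is at most $\mathcal E(\chi q)^{1/2}\le0.01+o(1)$. Since $\psi_W+\chi q=v+\psi_m$ on $B_{K+1}$, this proves (b). ∎

### 3.3 The crossing criterion

Fix $M>0$ and $K\in\mathbf N$, and define the finite set of heights
$$\mathcal H=\eta\mathbf Z\cap[-M-1,M+1].$$
Suppose that, for each $m$ in an infinite set, we are given the following random objects:

- a compact set $S\subset Q_m$;
- a harmonic function $u$ on $Q_m\setminus A(S)$ with $|u|\le M$;
- sets $S_1^b,S_2^b\subset Q_m$ for each $b\in\mathcal H$.

For an admissible sequence, write $\mathbf P_m$ for the conditional law given $A(S)=A_m$. We always take $A_m$ outside the null set on which the stated properties of these conditional laws may fail.

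**Proposition 3.2.** *Assume the following.*

*(i) For each $k$ and all sufficiently large $m$, and for all $b\in\mathcal H$ and $y\in2^{-m}\mathbf Z^2$ with $U(y,k)\subset Q$, there is an event $E^b(y,k)$ of probability at least $1-2^{-12}$ on which $U(y,k)$ contains a $K$-circuit for $(S_1^b,S_2^b)$. For fixed $m,b,y$, these events are independent.*

*(ii) For every admissible sequence, every $w\in O$, and every choice of $b\in\mathcal H$ as a measurable function of $m$ and $u$,*
$$\limsup_m\mathbf P_m\big[|u-b|\le2\eta\text{ on }B^*(w),\text{ and }S_1^b\text{ or }S_2^b\text{ is not tame at }w\big]\le\tfrac1{10}.$$

*Then the probability that $S$ contains a crossing tends to $1$.*

*Proof.* Suppose instead that (3.1) has probability at least $p>0$ along a subsequence.

*Step 1: circuits surround every point at many scales.* This is a standard union bound, of the kind used in [MQ20]. Call $n$ *bad* if there are $b\in\mathcal H$ and $y\in2^{-2n}\mathbf Z^2$, with $y+[-2^{1-n},2^{1-n}]^2\subset Q$, such that $E^b(y,k)$ fails for at least $n/2$ values of $k\in(n,2n]$. By (i), for large $m$,
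$$\mathbf P[n\text{ is bad}]\le|\mathcal H|\cdot8\cdot16^n\cdot2^n\cdot2^{-6n}=8|\mathcal H|2^{-n}.$$

Choose $n_0$ large and let $n(m)\to\infty$ slowly. Then the event $F_m$ that no $n\in[n_0,n(m)]$ is bad has probability at least $1-p/20$. By Markov's inequality, $\mathbf P[F_m\mid A(S)]\ge0.9$ outside an event of probability $p/2$.

We can thus select values $A_m$ of $A(S)$ that satisfy (3.1) and
$$\mathbf P_m[F_m]\ge0.9.\tag{3.2}$$
After passing to a subsequence, $(A_m)$ is admissible.

*Step 2: choosing a boundary point and a height.* Bounded discrete harmonic functions are equicontinuous on compact subsets, and their limits are harmonic. Along a further subsequence, the law of $u$ under $\mathbf P_m$ therefore converges, for local uniform convergence in $O$, to that of a bounded harmonic function $u_\infty$.

By Fatou's theorem and Fubini's theorem, for almost every $\zeta$ the function $u_\infty\circ f$ almost surely has a nontangential limit at $\zeta$. Fix such a $\zeta$ for which Lemma 2.6 also holds. Hyperbolic balls of fixed radius centered on a radius of $\mathbf D$ stay in a Stolz angle. Hence, almost surely,
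$$\operatorname{osc}\Big(u_\infty;\ \bigcup_{t\ge s}B^*(\gamma_\zeta(t))\Big)\longrightarrow0\qquad\text{as }s\to\infty.$$

Use the notation $x,y,t_k$ of Lemma 2.6, and put $w_k=\gamma_\zeta(t_k)$ and $T=\bigcup_{n<k\le2n}B^*(w_k)$. Fix $n\ge n_0$ so large that the lemma applies, the square in Step 1 lies in $Q$, and
$$\mathbf P[\operatorname{osc}(u_\infty;T)\ge\eta]<0.01.$$
Let $b$ be an element of $\mathcal H$ nearest to the value of $u$ at a chosen vertex of $T$. Since $T$ is compact in $O$,
$$\liminf_m\mathbf P_m\big[|u-b|\le2\eta\text{ on }T\big]\ge0.99.\tag{3.3}$$

*Step 3: tame sets cannot form a circuit.* Suppose that $t_k-t_{k-1}\le30$ and that $S_1^b,S_2^b$ are both tame at $w_k$. The arc $\gamma_\zeta([t_{k-1},t_k])$ crosses $U(y,k)$ and lies in $B_0(w_k)$. So any $K$-circuit in $U(y,k)$ has a piece that meets $B_0(w_k)$.

List the pieces in cyclic order, starting from that one. By tameness and induction, the $j$th piece lies in $B_j(w_k)$. The whole circuit then lies in $O$. This is impossible, because $O$ is simply connected and the circuit winds around $x\notin O$.

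For such $k$, (ii) and (3.3) now give $\limsup_m\mathbf P_m[E^b(y,k)]\le0.11$. At most $n/10$ values of $k$ have $t_k-t_{k-1}>30$. The expected number of $k\in(n,2n]$ for which $E^b(y,k)$ occurs is therefore at most $(0.21+o(1))n$. By (3.2), it is at least $0.45n$, a contradiction. ∎

## 4. Adding a sparse soup to the GFF

We apply Proposition 3.2 with auxiliary soups coupled to the fields $\phi-b$.

*Proof of Theorem 1.4.* By monotonicity we may assume that $\beta\le1/2$. It suffices to show that
$$S=\{|\phi|\ge R\}\cup Z^{\epsilon_m}$$
contains a crossing with probability tending to one, along any sequence $m\to\infty$ with $\epsilon_m\to0$.

Given $Z$, the set $A=A(S)$ is optional for $\phi$. Write $\phi=u+\psi$ as in Theorem 2.3. A point of $A$ at which $|\phi|>R$ is interior to $A$ in the graph. So $|u|\le R$ off $A$ by the maximum principle, and we take $M=R$.

Apply Lemma 2.1 at intensity $1/2+\beta$ to find $K_0$ with $\liminf_m\mathbf P[F_{K_0,m}]>1-2^{-14}$. Put $K=4K_0$. This determines $\eta$ and $\mathcal H$.

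For each $b\in\mathcal H$, the field $\phi-b$ is a GFF with boundary value $-b$. Sample a soup $\mathcal L^b$ from its conditional law given $\phi-b$ in Theorem 2.2, independently of $Z$. Then $\mathcal L^b\cup Z$ is a soup of intensity $1/2+\beta$, and every loop of $\mathcal L^b$ lies in $\{\phi\ne b\}$. Set
$$S_1^b=\{\phi\ne b\},\qquad S_2^b=Z^{\epsilon_m}.$$

*Condition (i).* Let $E^b(y,k)$ be the event that, in each of the four rectangles of $U(y,k)$, the loops of $\mathcal L^b\cup Z$ contained in that rectangle realize the rescaled event $F_{K_0,m-k}$. For large $m$ it has probability at least $1-2^{-12}$. The loops used have diameter at least $2^{-k}/K_0\ge\epsilon_m$, so they give a $K$-circuit. Different values of $k$ involve loops in disjoint annuli, so the events are independent.

*Condition (ii).* Under $\mathbf P_m$ we have $\phi-b=(u-b)+\psi_m$, with $\psi_m$ independent of $u$. By Lemma 3.1, the probability that $|u-b|\le2\eta$ on $B^*$ while $S_1^b$ is not tame is at most $0.03+o(1)$.

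A loop of $Z$ of diameter at least $\epsilon_m$ that meets $A_m$ is contained in $A_m$. It therefore misses $B_K$ for large $m$. By (P), the loops avoiding $A_m$ form a soup of intensity $\beta\le1/2$ in $Q_m\setminus A_m$. By Theorem 2.2, their union is stochastically dominated by $\{\psi_m\ne0\}$. Lemma 3.1 with $v=0$ shows that $S_2^b$ fails to be tame with probability at most $0.03+o(1)$.

Thus (ii) holds, and Proposition 3.2 completes the proof. ∎

We will use the theorem in the following form.

**Corollary 4.1.** *Fix $\beta,R>0$. Let $\mathcal L$ and $Z$ be independent soups in $Q_m$ of intensities $1/2$ and $\beta$. There is $K_0$ such that, for all large $m$, with probability at least $1-2^{-14}$ some crossing is a $K_0$-path for*
$$\Big(\bigcup Z,\ \{X^{\mathcal L}\ge R^2/2\}\Big).$$

*Proof.* Use Theorems 1.4 and 2.2, and tightness of the number of macroscopic loops. They give $\epsilon$ and $J$ such that, with the required probability, $Z^\epsilon$ consists of at most $J$ loops and $Z^\epsilon\cup\{X^{\mathcal L}\ge R^2/2\}$ contains a crossing.

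Follow this crossing. Whenever it first meets one of the loops not yet used, move within that loop to the point of its last visit, and continue from there. The result is a $(2J+1)$-path. ∎

## 5. Two fields in one soup

We now prove Theorem 1.3. By monotonicity, assume that $\alpha=1/2+\beta$ with $0<\beta\le1/2$. We define the auxiliary soups in Section 5.1 and prove tameness in Section 5.2.

### 5.1 Definition of the events

Split the soup into independent soups $\mathcal L_0,\mathcal L_1,\mathcal L_2$ of intensities $1/2-\beta$, $\beta$, $\beta$. Use Theorem 2.2 to build zero-boundary GFFs $\phi$ from $\mathcal L_0\cup\mathcal L_1$ and $\widehat\phi$ from $\mathcal L_0\cup\mathcal L_2$. Then $\phi$ is independent of $\mathcal L_2$, $\widehat\phi$ is independent of $\mathcal L_1$, and
$$X=\tfrac12\phi^2+X^{\mathcal L_2}=\tfrac12\widehat\phi^{\,2}+X^{\mathcal L_1}.\tag{5.1}$$

Let $S=\{X\ge\lambda\}$, $A=A(S)$ and $M=\sqrt{2\lambda}$. By (5.1), $A$ is optional for $\phi$ given $\mathcal L_2$, and optional for $\widehat\phi$ given $\mathcal L_1$. We have $X\le\lambda$ on the boundary of $Q_m\setminus A$. Theorem 2.3 therefore gives, off $A$,
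$$\phi=u+\psi,\qquad\widehat\phi=\widehat u+\widehat\psi,\qquad|u|,|\widehat u|\le M.\tag{5.2}$$
Given $A$, each of $\psi$ and $\widehat\psi$ is a zero-boundary GFF off $A$, and $\psi$ is independent of $(u,\mathcal L_2)$. We will not need the joint law of $\psi$ and $\widehat\psi$.

Put $R=M+1$, take $K_0$ from Corollary 4.1, and let $K=4K_0$. This determines $\eta$ and $\mathcal H$.

For $b\in\mathcal H$, sample $\mathcal L^b$ from its conditional law given $\phi-b$, using fresh randomness. Place each of its loops independently in $\mathcal L_1^b$ with probability $2\beta$, and otherwise in $\mathcal L_0^b$. Since $\phi$ is independent of $\mathcal L_2$,
$$(\mathcal L_0^b,\mathcal L_1^b,\mathcal L_2)\ \stackrel d=\ (\mathcal L_0,\mathcal L_1,\mathcal L_2).\tag{5.3}$$
Define
$$S_1^b=\bigcup\mathcal L^b,\qquad S_2^b=\big\{X^{\mathcal L_0^b}+X^{\mathcal L_2}\ge R^2/2\big\}.$$

By (5.3), $\mathcal L_0^b\cup\mathcal L_2$ and $\mathcal L_1^b$ are independent soups of intensities $1/2$ and $\beta$. Let $E^b(y,k)$ be the event that their restrictions to each of the four rectangles of $U(y,k)$ realize the rescaled event of Corollary 4.1.

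Adding loops only increases the two sets in that corollary. Hence $E^b(y,k)$ produces a $K$-circuit for $(S_1^b,S_2^b)$. These events have probability at least $1-2^{-12}$ for large $m$ and involve loops in disjoint annuli. This verifies condition (i) of Proposition 3.2.

### 5.2 Tameness of the auxiliary sets

**Lemma 5.1.** *The sets $S_1^b,S_2^b$ satisfy condition (ii) of Proposition 3.2.*

*Proof.* Fix an admissible sequence, a point $w\in O$ and a choice $b=b(u)$. Let $W$ be given by Lemma 3.1. We work under $\mathbf P_m$, with $m$ so large that $\overline W\cap A_m=\emptyset$. We will replace the auxiliary loops near $w$ by original loops, which are controlled by $\widehat\phi$.

Apply the definition preceding Lemma 2.5 with $B=B_K$ and $B'=B_{K+1}$. Let $\omega^b$ be the collection obtained from $\phi-b$ and $\mathcal L^b$. Let $\omega^W$ be the collection obtained from the loops of $\mathcal L_0\cup\mathcal L_1$ contained in $W$. In both collections the loops keep their marks $0$ and $1$. By (P), the loops of $\mathcal L_0\cup\mathcal L_1$ in $W$ form, under $\mathbf P_m$, an unconditioned marked soup independent of $\mathcal L_2$.

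For a marked collection $\omega$, let $\omega_0$ consist of its loops with mark $0$. Call $(\mathcal L_2,\omega)$ *good* if $\omega\ne\dagger$ and both
$$\bigcup\omega\qquad\text{and}\qquad\big\{X^{\omega_0}+X^{\mathcal L_2}\ge R^2/2\big\}$$
are tame at $w$. If $\omega^b\ne\dagger$, then $\omega^b$ contains every loop of $\mathcal L^b$ that meets $B_K$. So $S_1^b$ and $S_2^b$ are tame whenever $(\mathcal L_2,\omega^b)$ is good.

Condition on $(u,\mathcal L_2)$ and suppose that $|u-b|\le2\eta$ on $B^*$. By Lemma 3.1(b), the law of $(\phi-b)|_{B_{K+1}}$ is within $0.02+o(1)$ of that of $\psi_W|_{B_{K+1}}$. By Lemma 2.5, the laws of $\omega^b$ and $\omega^W$ are obtained from these two laws by the same kernel, followed by the same independent marking. Consequently,
$$\begin{aligned}&\mathbf P_m\big[|u-b|\le2\eta\text{ on }B^*,\ (\mathcal L_2,\omega^b)\text{ is not good}\big]\\&\qquad\le\mathbf P_m\big[(\mathcal L_2,\omega^W)\text{ is not good}\big]+0.02+o(1).\end{aligned}\tag{5.4}$$

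By Lemma 3.1(a), with probability at least $0.99-o(1)$ we have $\omega^W\ne\dagger$ and $\bigcup\omega^W$ is tame. On this event $\omega_0^W\subset\mathcal L_0$, so
$$X^{\omega_0^W}+X^{\mathcal L_2}\le\tfrac12\widehat\phi^{\,2}.$$
Since $R>M$, it follows from (5.2) that, off $A_m$,
$$\big\{X^{\omega_0^W}+X^{\mathcal L_2}\ge R^2/2\big\}\subset\{|\widehat\phi|\ge R\}\subset\{\widehat\psi\ne0\}.$$
The last set is tame with probability at least $0.97-o(1)$, by Lemma 3.1 with $v=0$. The right side of (5.4) is therefore at most $0.06+o(1)$. ∎

*Proof of Theorem 1.3.* Section 5.1 and Lemma 5.1 verify the hypotheses of Proposition 3.2 for $S=\{X\ge\lambda\}$. ∎

## 6. Proof of Theorems 1.1 and 1.2

Rescale the lattice to $\mathbf Z^2$ and put $L=2^m$. We regard each soup as the restriction of a Poisson process of loops in the whole plane.

Call $y\in3L\mathbf Z^2$ *good* if the loops contained in $y+LU$ have occupation field greater than $\lambda$ along a nearest-neighbor circuit of $y+LU$ around its hole. Apply Theorem 1.3 at level $\lambda+1$ in the four rectangles. The resulting closed curve in the metric graph contains such a lattice circuit. Hence $\mathbf P[y\text{ is good}]\to1$ as $m\to\infty$.

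On the lattice $3L\mathbf Z^2$, these events have a range of dependence that does not depend on $m$. By [LSS97], we can fix $m$ so that the good sites dominate Bernoulli site percolation with a parameter as close to one as we wish.

*Proof of Theorem 1.1.* We may assume that $n\ge100L$. Take a path in $\{X\le\lambda\}$ from $z$ to distance $n$, and stop it when it reaches distance $n-6L$. For a vertex $v$ of the stopped path, let $y$ be a nearest point of $3L\mathbf Z^2$.

The vertices of $y+LU$ lie in $V$. The vertex $v$ lies in the hole of this annulus, and the path also visits its exterior. Even with diagonal steps, the path must then contain a vertex of every nearest-neighbor circuit around the hole. So $y$ is not good.

These sites $y$ form a set that is connected when diagonal steps are allowed, starts within $2L$ of $z$, and has diameter at least $n-9L$. When the Bernoulli parameter is close enough to one, counting paths bounds the probability of such a set by $Ce^{-cn}$. ∎

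*Proof of Theorem 1.2.* The circuits of two adjacent good sites surround a common point, and neither circuit surrounds the other. They therefore intersect. The good sites whose annuli lie in the half-plane almost surely contain an infinite cluster. Their circuits form an infinite connected subset of $\{X>\lambda\}$.

The soup with killing rate $\theta$ is obtained by deleting each loop of duration $T$ with probability $1-e^{-\theta T}$. The loops in a fixed annulus have finite total duration, so the probability that any of them is deleted tends to zero as $\theta\to0$. The same block argument thus applies on $\mathbf Z^2$ for small $\theta$. ∎
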